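\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\lne}{|\ln\eps|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ginzburg-Landau minimizers on rough domains]{Asymptotics for Ginzburg-Landau minimizers on rough domains: the sharp condition on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded finitely connected planar domains on which the Bethuel-Brezis-H\'elein description of Ginzburg-Landau minimizers holds for all boundary data of finite energy. They are the domains whose Green function is at most $\sqrt\delta\, e^{-c\sqrt{|\ln\delta|}}$ at distance $\delta$ from the boundary. This condition is much weaker than the quasidisk assumption of Laurain and Petrides, and it remains sufficient in infinite connectivity. When it fails, as it does for the cardioid, vortices can escape to the boundary. On an arbitrary bounded simply connected domain we prove that minimizers still converge, with vortices which may sit at prime ends.
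\end{abstract}

\maketitle

Let $\Omega\subset\C$ be a bounded domain. We study the minimizers $u_\eps$ of
$$E_\eps(u)=\frac12\int_\Omega|\nabla u|^2+\frac1{4\eps^2}\int_\Omega\left(1-|u|^2\right)^2$$
under an $\Sp$-valued Dirichlet condition of degree $d\geq0$. In the smooth setting, Bethuel, Brezis and H\'elein (BBH) \cite{BBH93,BBH} and Struwe \cite{St} proved that, as $\eps\to0$, they converge along subsequences to a harmonic map with $d$ vortices. These vortices lie inside the domain and minimize a renormalized energy.

Smoothness has been relaxed in several steps. The lower bounds of Jerrard \cite{Je} and Sandier \cite{Sa} apply to Lipschitz domains and $H^{\frac12}$ data, see \cite{MRS}. Farina and Mironescu \cite{FM} studied $H^{\frac12}$ data of degree zero, and Han and Majumdar \cite{HM} recently considered critical points on curvilinear polygons. The roughest domains treated so far are, to our knowledge, those of Laurain and Petrides \cite{LP}. They carried out the BBH analysis on quasidisks for $H^{\frac12}$ data of degree one, and indicated how to handle other degrees and finitely many chord-arc boundary curves.

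The minimization problem makes sense on every bounded domain, so one may hope to drop the quasidisk assumption altogether. We show that this is impossible, and we find the exact assumption which replaces it.

A \emph{datum} is a map $g\in H^1(\Omega,\C)$ with $|g|\leq1$ and with $|g|=1$ outside a compact subset of $\Omega$. Its degree is the integer $d=\frac1\pi\int_\Omega\det\nabla g$; up to conjugation, $d\geq0$. We set
$$\mathcal A=g+H^1_0(\Omega,\C),\qquad m_\eps=\min_{\mathcal A}E_\eps ,$$
and $u_\eps$ denotes any minimizer. On a simply connected domain, data correspond to maps in $H^{\frac12}(\Sp,\Sp)$ through a uniformization (Appendix \ref{appdata}). On a quasidisk this is therefore the problem of \cite{LP}.

Let $\delta(x)=\mathrm{dist}(x,\C\setminus\Omega)$, and let $G>0$ be the Green function of $\Omega$ with a fixed pole $x_0$. Our condition, which does not depend on $x_0$, is that for some $c>0$
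\begin{equation}\label{G}\tag{G}
G(x)\leq\sqrt{\delta(x)}\,\exp\left(-c\sqrt{|\ln\delta(x)|}\right)\quad\text{whenever $\delta(x)$ is small enough.}
\end{equation}
For uniform convergence we also use the Hardy inequality
\begin{equation}\label{H}\tag{H}
\int_\Omega\frac{|\varphi|^2}{\delta^2}\leq C\int_\Omega|\nabla\varphi|^2\quad\text{for all }\varphi\in H^1_0(\Omega).
\end{equation}
We call $\Omega$ \emph{finitely connected} if its complement has finitely many components, none of which is a point; isolated points are invisible to $H^1_0$. Every such domain satisfies \eqref{H}, by a theorem of Ancona \cite{An}. The renormalized energy $W$ and the core constant $\gamma$ are recalled in Section \ref{notdef}.

\begin{theo}\label{theoA}
Let $\Omega$ be a bounded domain satisfying \eqref{G}, and let $g$ be a datum of degree $d\geq0$. Every sequence $\eps\to0$ has a subsequence for which there are distinct points $a_1,\dots,a_d\in\Omega$ and a smooth harmonic map $u_\star:\Omega\setminus\{a_1,\dots,a_d\}\to\Sp$ with the following properties, where $\Omega_r=\{x\in\Omega:|x-a_k|>r\text{ for all }k\}$:
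\begin{enumerate}[label=(\roman*)]
\item $u_\star=g$ on $\partial\Omega$, and $u_\star$ has degree one around each $a_k$;
\item $u_\eps\to u_\star$ in $C^\infty_{loc}(\Omega\setminus\{a_1,\dots,a_d\})$;
\item $u_\eps\to u_\star$ in $H^1(\Omega_r)$ for every $r>0$;
\item $u_\star$ minimizes $W$, and $m_\eps=\pi d\lne+W(u_\star)+d\gamma+o(1)$;
\item if \eqref{H} holds, in particular if $\Omega$ is finitely connected, then $u_\eps\to u_\star$ uniformly on $\Omega_r$ for every $r>0$.
\end{enumerate}
If $d=0$, condition \eqref{G} is not needed.
\end{theo}

In finite connectivity the condition is also necessary.

\begin{theo}\label{theoB}
Let $\Omega$ be a bounded finitely connected domain which does not satisfy \eqref{G}. For every $d\geq1$ there is a datum of degree $d$ such that
$$m_\eps-\pi d\lne\to-\infty,$$
and such that (i) and (ii) hold along no sequence $\eps\to0$. If $\Omega$ is a Jordan domain, the datum can be taken continuous on $\overline\Omega$.
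\end{theo}

Condition \eqref{G} only forbids the complement to look like a needle. We check in Appendix \ref{appgeo} that a finitely connected domain satisfies it as soon as, for some $c>0$,
\begin{equation}\label{density}
|\{x\notin\Omega:|x-p|<r\}|\geq\frac{c\,r^2}{\sqrt{|\ln r|}}\quad\text{for all $p\in\partial\Omega$ and $0<r<\tfrac12$.}
\end{equation}
Quasidisks satisfy \eqref{density} without the logarithm, by quasisymmetry, so Theorem \ref{theoA} contains the convergence theorems of \cite{LP}. Arbitrarily sharp outward cusps are allowed. For inward cusps there is a threshold: the Jordan domain
\begin{equation}\label{cusp}
\mathcal C_\beta=\left\{re^{i\theta}:0<r<e^{-1},\ |\theta|<\pi-|\ln r|^{-\beta}\right\},\qquad\beta>0,
\end{equation}
satisfies \eqref{G} if and only if $\beta\leq\frac12$.

Our last two results say what remains true with no condition on the boundary.

\begin{theo}\label{theoC}
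For every bounded domain and every datum of degree $d\geq0$,
$$\pi d\lne-o\left(\sqrt{\lne}\right)\leq m_\eps\leq\pi d\lne+O(1).$$
The lower bound is optimal: for every positive function $\sigma(\eps)=o(\sqrt{\lne})$, there is a datum of degree one on the cardioid with $m_\eps\leq\pi\lne-\sigma(\eps)$ along a sequence $\eps\to0$.
\end{theo}

For $a$ in the closed unit disk $\overline\D$, set
$$V_a(z)=\frac{(z-a)(1-\bar az)}{|z-a|\,|1-\bar az|},\qquad z\in\overline\D\setminus\{a\}.$$
Then $V_a(z)=z$ on $\Sp\setminus\{a\}$. If $|a|=1$, then $V_a=-\bar a\,(z-a)^2/|z-a|^2$ makes a full turn along each small half circle around $a$: it is a vortex lying on the boundary.

\begin{theo}\label{theoD}
Let $\Omega$ be any bounded simply connected domain, $f:\D\to\Omega$ a uniformization and $g$ a datum of degree $d\geq0$. Write the trace of $g\circ f$ as $z^de^{i\phi}$, with $\phi\in H^1(\D,\R)$ harmonic. Every sequence $\eps\to0$ has a subsequence for which there are $z_1,\dots,z_d\in\overline\D$, not necessarily distinct, such that
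$$u_\eps\circ f\to e^{i\phi}\,V_{z_1}\cdots V_{z_d}$$
in $H^1_{loc}\cap L^\infty_{loc}(\overline\D\setminus\{z_1,\dots,z_d\})$ and in $C^\infty_{loc}(\D\setminus\{z_1,\dots,z_d\})$.
\end{theo}

Let us explain how our proof differs from that of \cite{LP}. There, the datum is extended across the quasicircle, which is impossible on a general domain. We first divide $u_\eps$ by a fixed $\Sp$-valued map, in the spirit of the substitution of Lassoued and Mironescu \cite{LM}, and the quotient always extends to the plane. This costs an error $o(\sqrt{\lne})$, which cannot be avoided by Theorem \ref{theoC}. To beat this error we need the repulsion of vortices by the boundary with its exact constant. It comes from the Wente type inequality
\begin{equation}\label{wente}
\left|\int\ln h\,\det\nabla\varphi\right|\leq\frac14\int|\nabla\varphi|^2,
\end{equation}
valid on any open set for $h>0$ harmonic and $\varphi$ vanishing on the boundary (Appendix \ref{appwente}). No uniformization enters the proof of Theorem \ref{theoA}.

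We leave two questions open. We have no necessary and sufficient condition for infinitely connected domains. And when vortices escape while $\inf W$ is finite, we do not identify the constant term of $m_\eps$.

\section{Motivations}\label{motivations}

The form of \eqref{G} can be read off the renormalized energy of one vortex. Let $f:\D\to\Omega$ be a uniformization, and consider the boundary values $ze^{i\im F}$, where $F$ is holomorphic in $\D$, $F(0)=0$ and $F'\in L^2$. Set
\begin{equation}\label{defLambda}
t(a)=\ln\frac1{1-|a|^2},\qquad\Lambda(a)=t(a)+\ln|f'(a)|.
\end{equation}
By Lemma \ref{lemW} below, the least renormalized energy of a vortex at $f(a)$ is
$$\pi\Lambda(a)-2\pi\re F(a)+\frac12\int_\D|F'|^2.$$
The first term is the repulsion by the boundary. By Koebe's theorem, $\Lambda=\ln(\delta/G^2)\circ f+O(1)$ near $\Sp$. The second term is the attraction which the datum may exert. It is $o(\sqrt{t(a)})$, and no better bound holds for all $F$. Condition \eqref{G} says that $\Lambda$ grows at least like $\sqrt t$, so that repulsion wins for every datum.

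The cardioid is the image of $\D$ under $f(z)=z+z^2/2$. On this domain even the datum given by $F=0$ is a counterexample. Indeed,
\begin{equation}\label{cardioid}
\Lambda(a)=\ln\frac{|1+a|}{1-|a|^2}>-\ln2=\inf_\D\Lambda ,
\end{equation}
so that $W$ has no minimizer. The vortex of $u_\eps$ then tends to the cusp, see Remark \ref{remcardioid}.

This computation gives test functions, and hence counterexamples. It does not give Theorem \ref{theoA}, because we do not know in advance that $W$ describes vortices which approach a rough boundary.

\section{Notations and definitions}\label{notdef}

\begin{itemize}[label={-}]
\item $\D_r(x)$ is the open disk of center $x$ and radius $r$.
\item $E_\eps(u,N)$ is the energy of $u$ on the set $N$.
\item $X\wedge Y=X_1Y_2-X_2Y_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$.
\item $j(u)=\im(\bar u\nabla u)$ and $Ju=\det\nabla u=\frac12\curl j(u)$.
\item For $a=(a_1,\dots,a_d)$, we set $P_a(x)=\prod_k\frac{x-a_k}{|x-a_k|}$.
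\item Constants $C$ do not depend on $\eps$, and subsequences are not relabeled.
\end{itemize}
We use freely that an $H^1$ function dominated in modulus by an $H^1_0$ function lies in $H^1_0$.

\begin{defi}[renormalized energy]
Let $\mathcal S$ be the set of maps $U=P_aw$, with $a_1,\dots,a_d\in\Omega$ distinct and $w\in H^1(\Omega,\Sp)$, such that $U=g$ on $\partial\Omega$. The last condition means that $\chi(U-g)\in H^1_0(\Omega)$ for a smooth $\chi$ which vanishes near the $a_k$ and equals $1$ outside a compact subset of $\Omega$. For $U\in\mathcal S$ we set
$$W(U)=\lim_{r\to0}\left(\frac12\int_{\Omega_r}|\nabla U|^2-\pi d\ln\frac1r\right).$$
\end{defi}

The limit exists by the identity, in polar coordinates around $p$,
\begin{equation}\label{annulus}
\frac12\int_{r<|x-p|<s}\left|\nabla e^{i(n\theta+\psi)}\right|^2=\pi n^2\ln\frac sr+\frac12\int_{r<|x-p|<s}|\nabla\psi|^2 .
\end{equation}
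The constant $\gamma$ is defined in \cite[Lemma IX.1]{BBH} by
\begin{equation}\label{gamma}
\min\left\{E_\eps(u,\D_r(0)):u=e^{i\theta}\text{ on }\partial\D_r(0)\right\}=\pi\ln\frac r\eps+\gamma+o(1)\quad\text{as }\eps\to0 .
\end{equation}

We need three known results on the Ginzburg-Landau energy, all of them on disks. The first combines the ball construction \cite{Je,Sa} and the Jacobian estimate \cite{JS}.

\begin{theo}[{\cite[Theorems 4.1 and 6.1]{SS}}]\label{balls}
Let $B$ be a disk, $P$ a smooth $\Sp$-valued map on a neighborhood of $\C\setminus B$, and $M>0$. There is $C$ such that the following holds for $\eps$ small and $\eps^{1/4}\leq r\leq\frac12$. If $v\in H^1_{loc}(\C,\C)$ equals $P$ outside $B$ and $E_\eps(v,B)\leq M\lne$, there are a set $N$ of area at most $\pi r^2$, points $c_l$ within distance $1$ of $B$, and nonzero integers $d_l$ with $\sum|d_l|\leq C$, such that
\begin{gather}
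E_\eps(v,N)\geq\pi\sum|d_l|\,\ln\frac r\eps-C,\label{ballslower}\\
\left|\int\xi\,Jv-\pi\sum d_l\,\xi(c_l)\right|\leq Cr\lne\,\|\xi\|_{W^{1,\infty}}\quad\text{for all }\xi\in W^{1,\infty}(\C).\label{ballsjac}
\end{gather}
\end{theo}

To get this form, one applies the cited theorems in a larger disk to a smooth approximation of $v$; the set $N$ is the union of the vortex balls.

\begin{theo}[{\cite[Theorems 4.1 and 5.3]{AP}}]\label{core}
There are real constants $\gamma_n$, $n\geq1$, with $\gamma_1=\gamma$, such that the following holds. If $v_\eps\in H^1(\D,\C)$ and $\int\xi Jv_\eps\to\pi n\,\xi(0)$ uniformly over the $1$-Lipschitz functions $\xi$ with compact support in $\D$, then
$$\liminf_{\eps\to0}\left(E_\eps(v_\eps,\D)-\pi n\lne\right)\geq\gamma_n .$$
\end{theo}

\begin{theo}[{\cite[Theorem 2]{BBH93}}]\label{interior}
Let $v_\eps$, with $|v_\eps|\leq1$, minimize $E_\eps(\cdot,\D)$ for its own boundary values. If the energies stay bounded as $\eps\to0$, a subsequence converges in $C^\infty_{loc}(\D)$ to a harmonic map into $\Sp$.
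\end{theo}

Here the cited theorem is applied on smaller disks, chosen by Fatou's lemma so that the energy on their boundary stays bounded along a subsequence.

\section{Proof of Theorem \ref{theoA}}

In this section $\Omega$ is any bounded domain. Condition \eqref{G} is used only in Subsection \ref{secconfine}. Minimizers exist by the direct method.

\subsection{Pointwise estimates}

A standard truncation gives the maximum principle on any domain. This also answers the question raised in \cite[Section 3.2]{LP} on the boundedness of critical points.

\begin{lem}\label{lemmax}
Every critical point $u\in\mathcal A$ of $E_\eps$ satisfies $|u|\leq1$ and $|\nabla u|\leq C/\min(\eps,\delta)$.
\end{lem}

\begin{proof}
Let $T(y)=(|y|-1)_+\,y/|y|$, which is the gradient of a convex function. Since $|T(u)|\leq|u-g|$, we may test $-\Delta u=\eps^{-2}(1-|u|^2)u$ against $T(u)\in H^1_0$. We get
$$0\leq\int_\Omega\nabla u\cdot\nabla T(u)=\frac1{\eps^2}\int_\Omega(1-|u|^2)\,|u|\,(|u|-1)_+ ,$$
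whence $|u|\leq1$. The second bound is the interior gradient estimate on $\D_{\min(\eps,\delta(x))}(x)$.
\end{proof}

\begin{lem}\label{lemunif}
Let $x_\eps\in\Omega$ and $B_\eps=\D_{\delta(x_\eps)/2}(x_\eps)$. Let $U$ be an $\Sp$-valued map which is smooth and harmonic on each $B_\eps$. Assume that, as $\eps\to0$,
$$E_\eps(u_\eps,B_\eps)+\int_{B_\eps}|\nabla U|^2\leq C\quad\text{and}\quad\int_{B_\eps}\frac{|u_\eps-U|^2}{\delta^2}\to0 .$$
Then $u_\eps(x_\eps)-U(x_\eps)\to0$.
\end{lem}

\begin{proof}
Rescale $B_\eps$ to $\D$. The difference of the rescaled maps tends to $0$ in $L^2$, so it suffices to show that both families are precompact in $C^0_{loc}(\D)$. The rescalings of $U$ have harmonic phases of bounded energy. Those of $u_\eps$ are minimizers for the parameter $\eps'=2\eps/\delta(x_\eps)$. Along a subsequence, either $\eps'$ is bounded below and Lemma \ref{lemmax} applies, or $\eps'\to0$ and Theorem \ref{interior} applies.
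\end{proof}

\subsection{Energy bounds and location of the vorticity}\label{secbounds}

Fix distinct points $b_1,\dots,b_d\in\Omega$ and set $P=P_b$. Choose a smooth domain $\Omega'\Subset\Omega$ which contains $x_0$, the $b_k$, and a compact set outside which $|g|=1$. Set $K=\overline{\Omega'}$.

By Stokes' formula, the trace of $g$ on $\partial\Omega'$ has total degree $d$. The trace of $g\bar P$ thus has total degree zero, so it extends to a map in $H^1(\Omega',\Sp)$. To see this, remove the degrees of the inner curves by factors $(\frac{x-p}{|x-p|})^n$ with $p$ in the holes, and lift the remaining $H^{\frac12}$ maps \cite{BN}. We obtain
$$w\in H^1(\Omega,\Sp)\quad\text{with}\quad g=Pw\ \text{ on }\Omega\setminus K .$$
In particular $Pw\in\mathcal S$.

\begin{lem}\label{lemupper}
We have $\limsup_{\eps\to0}\left(m_\eps-\pi d\lne\right)\leq d\gamma+\inf_{\mathcal S}W<+\infty$.
\end{lem}

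\begin{proof}
Let $U\in\mathcal S$. Near $a_k$ we have $U=e^{i(\theta+\psi_k)}$ with $\psi_k\in H^1$. Points have zero capacity, so by \eqref{annulus} we can make each $\psi_k$ constant on a small disk $\D_r(a_k)$ while changing $W(U)$ as little as we wish. In these disks we replace $U$ by the minimizer of \eqref{gamma}, multiplied by $e^{i\psi_k}$. The new map is in $\mathcal A$ and has energy $\pi d\lne+W(U)+d\gamma+o(1)$.
\end{proof}

We now define two maps on the whole plane:
$$v_\eps=\begin{cases}u_\eps\bar w&\text{in }\Omega,\\P&\text{in }\C\setminus\Omega,\end{cases}\qquad\hat u_\eps=v_\eps\bar P .$$
Since $(u_\eps-g)\bar w\in H^1_0(\Omega)$, we have $v_\eps\in H^1_{loc}(\C)$. Moreover $\hat u_\eps=u_\eps\bar g$ in $\Omega\setminus K$, and $\hat u_\eps=1$ outside $\Omega$. As $|\nabla v_\eps|\leq|\nabla u_\eps|+|\nabla w|$ in $\Omega$, every measurable set $N$ satisfies
\begin{equation}\label{compare}
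E_\eps(v_\eps,N)^{\frac12}\leq m_\eps^{\frac12}+\|\nabla w\|_{L^2(N\cap\Omega)}+\|\nabla P\|_{L^2(N\setminus\Omega)} .
\end{equation}
Hence Theorem \ref{balls} applies to $v_\eps$, with a disk $B\supset\overline\Omega$. Let $\eps^{1/4}\leq r\leq\lne^{-2}$. Since $\int Jv_\eps=\pi d$, the choice $\xi=1$ in \eqref{ballsjac} gives $\sum d_l=d$ for small $\eps$. Since the area of $N$ tends to $0$, \eqref{ballslower} and \eqref{compare} give
\begin{equation}\label{lower}
\pi\sum|d_l|\,\ln\frac r\eps\leq m_\eps+o\left(\sqrt{\lne}\right).
\end{equation}
Taking $r=\lne^{-2}$ and recalling Lemma \ref{lemupper}, we obtain the two bounds of Theorem \ref{theoC}. A smaller radius locates the vortices.

\begin{lem}\label{lemjac}
Let $\alpha=\frac1{4(d+1)}$. For small $\eps$, there are points $a_1^\eps,\dots,a_d^\eps$ in a fixed bounded set such that
\begin{align}
\left|\int\xi\,Ju_\eps-\pi\sum_k\xi(a_k^\eps)\right|&\leq\eps^{\alpha/3}\|\xi\|_{W^{1,\infty}}&&\text{if }\operatorname{supp}\xi\Subset\Omega,\label{jacu}\\
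\left|\int\xi\,J\hat u_\eps-\pi\sum_k\xi(a_k^\eps)\right|&\leq\eps^{\alpha/3}\|\xi\|_{C^{0,1/2}}&&\text{if }\xi=0\text{ on }K.\label{jachat}
\end{align}
\end{lem}

\begin{proof}
Take $r=\eps^\alpha$. As $(d+1)(1-\alpha)>d$, \eqref{lower} gives $\sum|d_l|\leq d=\sum d_l$. So all the $d_l$ are positive, and we list each $c_l$ with multiplicity $d_l$.

For an $\Sp$-valued $H^1$ map $y$ we have $\curl j(y)=0$, hence
$$J(v_\eps y)=Jv_\eps-\tfrac12\curl\left((1-|v_\eps|^2)\,j(y)\right).$$
Since $\|1-|v_\eps|^2\|_2\leq C\eps\sqrt{\lne}$, estimate \eqref{ballsjac} also holds for $u_\eps=v_\eps w$ if $\operatorname{supp}\xi\Subset\Omega$, which proves \eqref{jacu}. Likewise it holds for $\hat u_\eps$ if $\xi$ vanishes on a fixed neighborhood of the $b_k$.

For \eqref{jachat}, let $\|\xi\|_{C^{0,1/2}}=1$ and mollify $\xi$ at scale $r$ into $\xi_r$. Then $\|\xi-\xi_r\|_\infty\leq\sqrt r$ and $\|\xi_r\|_{W^{1,\infty}}\leq C/\sqrt r$. Away from the $b_k$, the $L^1$ norm of $J\hat u_\eps$ is at most $C\lne$. The total error is thus at most $C\sqrt r\,\lne\leq\eps^{\alpha/3}$.
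\end{proof}

\subsection{The vortices do not reach the boundary}\label{secconfine}

\begin{prop}\label{propconfine}
Assume \eqref{G}. If $a_k^\eps\to a_k$ for all $k$ along a sequence $\eps\to0$, then all the $a_k$ lie in $\Omega$.
\end{prop}

\begin{proof}
Suppose that $I=\{k:a_k\notin\Omega\}$ is not empty. Let $\eta\in(0,1)$, to be fixed at the end; the constants $C$ may depend on it. Choose a compact set $K'\subset\Omega$ whose interior contains $K$ and the $a_k$ for $k\notin I$, and such that
\begin{equation}\label{eta}
\|\nabla g\|_{L^2(\Omega\setminus K')}\leq\eta .
\end{equation}
Let $K''\subset\Omega$ be a compact neighborhood of $K'$. For $k\in I$ we set
$$\rho=\eps^{\alpha/10},\qquad r_k=\max\left(\delta(a_k^\eps),\rho\right)\to0,\qquad L_k=\ln\frac1{r_k}.$$

After extraction, each ratio $|a_k^\eps-a_l^\eps|/(r_k+r_l)$ has a limit in $[0,+\infty]$. When this limit is $0$ we have $r_k/r_l\to1$, because $\delta$ is Lipschitz. Having limit $0$ is therefore an equivalence relation on $I$. Let $I'$ be a set of representatives and $n_k$ the size of the class of $k$. For a small fixed $\kappa\in(0,\frac14)$, set
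$$D_k=\D_{\kappa r_k}(a_k^\eps),\qquad2D_k=\D_{2\kappa r_k}(a_k^\eps),\qquad k\in I'.$$
For small $\eps$, the disks $2D_k$ are disjoint from each other and from $K''$. We set
$$Z=K'\cup\bigcup_{k\in I'}D_k,\qquad L=\sum_{k\in I'}n_kL_k\to+\infty .$$
We may also assume that each $k\in I'$ is either always of the \emph{first type}, $\delta(a_k^\eps)\geq\rho$, or always of the \emph{second type}, $\delta(a_k^\eps)<\rho$.

\medskip
{\sc Step 1}: \textit{There is $C_0$, depending only on $d$, such that}
\begin{equation}\label{outside}
\frac12\int_{\Omega\setminus Z}|\nabla u_\eps|^2\leq\pi L+C_0\eta\sqrt L+C .
\end{equation}

By \eqref{jacu} and Theorem \ref{core}, applied on small fixed disks around the interior limit points,
$$E_\eps(u_\eps,K')\geq\pi(d-|I|)\lne-C.$$
Next we rescale $D_k$ to $\D$. The points of the class of $k$ tend to the center, and the others lie outside. The test functions of Theorem \ref{core} have norm at most $C/\rho$ in the original variable, and $\eps^{\alpha/3}/\rho\to0$. If $k$ is of the first type, then $D_k\Subset\Omega$, and \eqref{jacu} gives
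$$E_\eps(u_\eps,D_k)\geq\pi n_k\left(\lne-L_k\right)-C .$$
If $k$ is of the second type, \eqref{jachat} gives the same bound for $E_\eps(\hat u_\eps,D_k)$, and by \eqref{eta}
$$E_\eps(\hat u_\eps,D_k)\leq E_\eps(u_\eps,D_k\cap\Omega)+\eta\|\nabla u_\eps\|_2+1 .$$
In this case $\lne=10L_k/\alpha$, so that $\|\nabla u_\eps\|_2^2\leq2\pi(d+1)\lne\leq20\pi(d+1)L/\alpha$. Subtracting all these lower bounds from $m_\eps\leq\pi d\lne+C$ proves \eqref{outside}.

\medskip
{\sc Step 2}: \textit{A weight and a cutoff.}

Let $\omega(s)=\sqrt s\,e^{-c\sqrt{|\ln s|}}$, with $c$ from \eqref{G}. This function increases on $(0,1)$, and for small $s$ it satisfies $\omega(s)\geq s$ and $\omega(2s)\leq2\omega(s)$. Extend $G$ by $0$ outside $\Omega$ and set
$$H=-\ln\left(G+\omega(\rho)\right)\ \text{ on }\C\setminus K,\qquad H_k=H(a_k^\eps).$$
We claim that
\begin{equation}\label{Hbounds}
H_k\geq\tfrac12L_k+c\sqrt{L_k}-C,\qquad|H-H_k|\leq C\text{ on }2D_k,\qquad|H|\leq C\text{ on }K''\setminus K'.
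\end{equation}
The first bound holds because $G(a_k^\eps)+\omega(\rho)\leq2\omega(r_k)$. The second is Harnack's inequality for the first type. For the second type it follows from $0\leq G\leq\omega(2\rho)$ on $2D_k$. The third is clear.

Near $\partial\Omega$ we have $G\leq\sqrt\delta$ and $|\nabla G|\leq CG/\delta\leq C/\sqrt\delta$. Treating separately the cases $|x-y|\geq\delta(x)/2$ and $|x-y|<\delta(x)/2$, we see that $G$ is $\frac12$-H\"older on $\C\setminus K$. Hence $\|H\|_{C^{0,1/2}(\C\setminus K)}\leq C/\rho$.

Let $\vartheta:\C\to[0,\frac\pi2]$ vanish on $Z$ and equal $\frac\pi2$ outside $K''\cup\bigcup2D_k$, with $|\nabla\vartheta|\leq C$ on $K''$ and $|\nabla\vartheta|\leq C/r_k$ on $2D_k$. Then $\|\nabla\vartheta\|_2\leq C$. We set $\chi=\sin\vartheta$ and
$$A=\frac12\int_\Omega\chi^2|\nabla u_\eps|^2,\qquad A'=\frac12\int_{\Omega\setminus Z}(1-\chi^2)|\nabla u_\eps|^2,\qquad R=\int_\Omega|\nabla\chi||\nabla u_\eps| .$$
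Since $|\nabla\chi|=\sqrt{1-\chi^2}\,|\nabla\vartheta|$, we have $R\leq C\sqrt{A'}$. Note that $A+A'$ is the left-hand side of \eqref{outside}.

\medskip
{\sc Step 3}: \textit{We apply \eqref{wente} to $\varphi=\chi(\hat u_\eps-1)\in H^1_0(\Omega\setminus K)$.}

We have
$$J\varphi=\chi^2J\hat u_\eps+T,\qquad T=\chi\nabla\chi\wedge j(\hat u_\eps-1),\qquad\int|T|\leq2R+C .$$
The function $\chi^2H$ vanishes on $K$ and at every $a_k^\eps$, and its $C^{0,1/2}$ norm is at most $C\rho^{-2}=C\eps^{-\alpha/5}$. By \eqref{jachat}, $\int\chi^2H\,J\hat u_\eps\to0$. An integration by parts and \eqref{jachat} also give
$$\int_{2D_k}T=\int_{2D_k}(1-\chi^2)J\hat u_\eps=\pi n_k+O\left(\eps^{\alpha/3}/\rho\right).$$
Now $T$ vanishes outside $(K''\setminus K')\cup\bigcup2D_k$, and $|H_k|\leq C\lne$. Using \eqref{Hbounds} and $\sum n_k\sqrt{L_k}\geq\sqrt L$, we find
$$\int H\,J\varphi\geq\pi\sum_{k\in I'}n_kH_k-CR-C\geq\frac\pi2L+\pi c\sqrt L-CR-C .$$
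Lemma \ref{lemwente}, with $h=G+\omega(\rho)$ on $\Omega\setminus K$, then yields
$$\frac12\int|\nabla\varphi|^2\geq\pi L+2\pi c\sqrt L-CR-C .$$

On the other hand, $|\nabla\varphi|\leq\chi|\nabla u_\eps|+\chi|\nabla g|+2|\nabla\chi|$. By \eqref{eta},
$$\frac12\int|\nabla\varphi|^2\leq A+\eta\sqrt{2A}+2R+C .$$
By \eqref{outside}, $\sqrt{2A}\leq3\sqrt L$ for small $\eps$. Any fixed multiple of $R$ is at most $A'+C$. Therefore
$$\pi L+2\pi c\sqrt L\leq A+A'+3\eta\sqrt L+C\leq\pi L+(C_0+3)\eta\sqrt L+C .$$
If $(C_0+3)\eta<2\pi c$, this contradicts $L\to+\infty$.
\end{proof}

\subsection{Passing to the limit}

Theorem \ref{theoA} follows from Proposition \ref{propconfine} and the next statement, whose hypothesis is empty when $d=0$.

\begin{prop}\label{proplimit}
Let $\Omega$ be any bounded domain. If $a_k^\eps\to a_k\in\Omega$ for all $k$ along a sequence $\eps\to0$, then the conclusions of Theorem \ref{theoA} hold along a subsequence.
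\end{prop}

\begin{proof}
For $p\in S=\{a_1,\dots,a_d\}$, let $n_p$ be the number of indices $k$ with $a_k=p$. By \eqref{jacu} and Theorem \ref{core}, for small $r$,
\begin{equation}\label{inside}
\liminf_{\eps\to0}\left(E_\eps(u_\eps,\D_r(p))-\pi n_p\ln\frac r\eps\right)\geq\gamma_{n_p}.
\end{equation}
With Lemma \ref{lemupper} this gives
\begin{equation}\label{far}
\limsup_{\eps\to0}E_\eps(u_\eps,\Omega_r)\leq\pi d\ln\frac1r+\inf_{\mathcal S}W+d\gamma-\sum_{p\in S}\gamma_{n_p}.
\end{equation}
A subsequence thus converges weakly in every $H^1(\Omega_r)$ to an $\Sp$-valued map $u_\star$ with $u_\star=g$ on $\partial\Omega$. By Theorem \ref{interior}, (ii) holds and $u_\star$ is harmonic. If $\xi$ is a radial cutoff with small support, equal to $1$ near $p$, then
\begin{equation}\label{degree}
\int\xi\,Ju_\eps=-\frac12\int\nabla\xi\wedge j(u_\eps)\to\pi\deg(u_\star,p).
\end{equation}
So $u_\star=e^{i(n_p\theta+\psi_p)}$ near $p$, by \eqref{jacu}. We compare \eqref{annulus} with \eqref{far} as $r\to0$. This gives $\sum n_p^2\leq d=\sum n_p$, hence $n_p=1$ for all $p$, and then $\nabla\psi_p\in L^2$. Thus the $a_k$ are distinct, (i) holds and $u_\star\in\mathcal S$.

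By lower semicontinuity, the defect
$$e(r)=\limsup_{\eps\to0}E_\eps(u_\eps,\Omega_r)-\frac12\int_{\Omega_r}|\nabla u_\star|^2$$
is nonnegative and nonincreasing in $r$. By \eqref{far}, $\lim_{r\to0}e(r)\leq\inf W-W(u_\star)\leq0$. So $e\equiv0$, which proves (iii), and $u_\star$ minimizes $W$. Adding \eqref{inside} to the energy on $\Omega_r$ and letting $r\to0$ gives $\liminf(m_\eps-\pi d\lne)\geq W(u_\star)+d\gamma$. This proves (iv).

Finally assume \eqref{H}, and let $\chi$ be as in the definition of $\mathcal S$. By (iii), $\chi(u_\eps-u_\star)\to0$ in $H^1_0(\Omega)$, so $\int\chi^2|u_\eps-u_\star|^2/\delta^2\to0$. Lemma \ref{lemunif} shows that $(u_\eps-u_\star)(x_\eps)\to0$ whenever $\delta(x_\eps)\to0$. Together with (ii), this is (v).
\end{proof}

\section{The renormalized energy and the escape of vortices}

\subsection{Two computations on the disk}

Let $W_O$ denote the renormalized energy computed on a domain $O$. If $f:O\to\Omega$ is conformal and $U$ has its vortices at the points $a_k\in O$, then
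\begin{equation}\label{confW}
W(U\circ f^{-1})=W_O(U)+\pi\sum_k\ln|f'(a_k)| .
\end{equation}
Indeed, $f^{-1}(\D_r(f(a_k)))$ lies between two disks of center $a_k$ and radii $(1\pm o(1))r/|f'(a_k)|$.

\begin{lem}\label{lemW}
Let $a\in\D$ and $\psi\in H^1_0(\D,\R)$. Let $F$ be holomorphic in $\D$, with $F(0)=0$ and $F'\in L^2$. Then
$$W_\D\left(V_a\,e^{i(\im F+\psi)}\right)=\pi t(a)-2\pi\re F(a)+\frac12\int_\D|F'|^2+\frac12\int_\D|\nabla\psi|^2 .$$
\end{lem}

\begin{proof}
We have $j(V_a)=\nabla^\perp\Phi_a$, where $\Phi_a=\ln|z-a|+\ln|1-\bar az|$. On $\Sp$, the function $\Phi_a$ has normal derivative $1$ and mean value $0$. Green's formula gives
$$\frac12\int_{\D\setminus\D_r(a)}|\nabla\Phi_a|^2=\pi\ln\frac1r+\pi t(a)+o(1)$$
and, for $q\in H^1(\D)$ which is Lipschitz near $a$,
\begin{equation}\label{green}
\int_\D j(V_a)\cdot\nabla^\perp q=\int_{\Sp}q-2\pi q(a).
\end{equation}
Since $\nabla\im F=\nabla^\perp\re F$, the cross term of $j(V_a)$ and $\nabla\im F$ is $-2\pi\re F(a)$. Both fields are divergence free, and the tangential derivative of $\Phi_a$ on $\partial\D_r(a)$ is bounded. Their cross terms with $\nabla\psi$ therefore vanish as $r\to0$.
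\end{proof}

Let $X$ be the real Banach space of the functions $F$ as above whose imaginary part is continuous on $\overline\D$, with the norm $\|F'\|_2+\|\im F\|_\infty$.

\begin{lem}\label{lemBS}
Let $z_n\in\D$ with $|z_n|\to1$, and let $1\leq s_n=o(\sqrt{t(z_n)})$. There is $F\in X$ such that $\limsup\re F(z_n)/s_n=+\infty$.
\end{lem}

\begin{proof}
The function $F_a=-\log(1-\bar az)$ satisfies $F_a(a)=t(a)$, $\|F_a'\|_2^2=\pi t(a)$ and $|\im F_a|\leq\frac\pi2$. So the norms of the linear forms $F\mapsto\re F(z_n)/s_n$ on $X$ tend to infinity. We apply the Banach-Steinhaus theorem, and change $F$ into $-F$ if necessary.
\end{proof}

\subsection{Proof of Theorem \ref{theoB}}

It suffices to find a datum with $\inf W=-\infty$. Lemma \ref{lemupper} then gives the statement on $m_\eps$. Moreover, if (i) and (ii) held along a sequence, then by \eqref{degree} and \eqref{jacu} the $d$ points $a_k^\eps$ would converge, up to relabeling, to the $d$ singularities of $u_\star$. By Proposition \ref{proplimit}, $W$ would have a minimizer.

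Since \eqref{G} fails, there are points $x_n$ such that $l_n=-\ln\delta(x_n)\to+\infty$ and
$$-\ln G(x_n)\leq\tfrac12l_n+\tfrac1n\sqrt{l_n}.$$
By Koebe's uniformization theorem, there is a conformal map $f:O\to\Omega$ from a domain $O$ bounded by finitely many disjoint circles. After an extraction and a M\"obius transformation, $O$ is $\D$ with finitely many closed disks removed, and $z_n=f^{-1}(x_n)$ tends to a point $z_\infty\in\Sp$.

Set $t_n=t(z_n)$. Hopf's lemma gives $-\ln G(x_n)=t_n+O(1)$. By Koebe's distortion theorem \cite[Chapter 1]{Po}, $\delta(x_n)$ is comparable to $(1-|z_n|)|f'(z_n)|$. With the notation \eqref{defLambda}, we get
$$\Lambda(z_n)=2t_n-l_n+O(1)\leq\tfrac2n\sqrt{l_n}+O(1).$$
Using the equality when $l_n\geq2t_n$ and the inequality otherwise, we see that
$$s_n:=1+\max(\Lambda(z_n),0)=o(\sqrt{t_n}).$$
Let $F$ be given by Lemma \ref{lemBS}.

Fix distinct points $c_1,\dots,c_{d-1}\in O$. The maps $V_{z_n}$ converge smoothly to $V_{z_\infty}$ on compact subsets of $\D$. So for large $n$ there are real functions $\psi_n\to0$ in $C^1(\overline\D)$, vanishing near $\Sp$, with $V_{z_n}e^{i\psi_n}=V_{z_\infty}$ on the inner circles. We set
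$$U_n=V_{z_n}\,e^{i\im F}\,Q_n,\qquad Q_n=P_c\,e^{i\psi_n}.$$
The trace of $U_n$ on $\partial O$ does not depend on $n$. Multiplying one of the maps $U_n\circ f^{-1}$ by a cutoff which vanishes near its $d$ vortices, we obtain a datum $g$ of degree $d$ such that $U_n\circ f^{-1}\in\mathcal S$ for all large $n$. If $\Omega$ is a Jordan domain, $g$ is continuous on $\overline\Omega$ by Carath\'eodory's theorem.

The fields $j(V_{z_n}e^{i\im F})$ are bounded in $L^1(\D)$, and in $L^\infty$ on each compact subset of $\D$ for large $n$. The fields $j(Q_n)$ are bounded in $L^1(O)$, and in $L^\infty$ near $\Sp$. So the cross term between these fields is bounded. The energy of $V_{z_n}e^{i\im F}$ in the removed disks and $W_O(Q_n)$ are bounded too. By \eqref{confW} and Lemma \ref{lemW},
$$W(U_n\circ f^{-1})=\pi\Lambda(z_n)-2\pi\re F(z_n)+O(1)\leq\pi s_n-2\pi\re F(z_n)+O(1).$$
This tends to $-\infty$ along a subsequence. \qed

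\subsection{The cardioid, and the end of the proof of Theorem \ref{theoC}}

Only the optimality remains to be proved. Let $f(z)=z+z^2/2$, $a=-1+\eps^{1/4}$, $s=\eps^{3/4}$ and $F\in X$. For the boundary values $ze^{i\im F}$ we use the test map
$$\min\left(1,\frac{|z-a|}s\right)V_a\,e^{i\im F},$$
composed with $f^{-1}$. On $\D_s(a)$ we have $|f'|\leq2\eps^{1/4}$, and $V_ae^{i\im F}=e^{i(\theta+\psi)}$ with $\|\nabla\psi\|_{L^2(\D_s(a))}\leq C$. So this disk carries bounded energy. By \eqref{annulus} and Lemma \ref{lemW}, and since $t(a)=\frac14\lne+O(1)$,
$$m_\eps\leq\pi\ln\frac1s+\pi t(a)-2\pi\re F(a)+C\leq\pi\lne-2\pi\re F(-1+\eps^{1/4})+C .$$
We conclude by Lemma \ref{lemBS}, with $\eps_n=1/n$, $z_n=-1+\eps_n^{1/4}$ and $s_n=1+\sigma(\eps_n)$. \qed

\begin{rem}\label{remcardioid}
Take $F=0$ on the cardioid. By lifting, every element of $\mathcal S$ is $(V_ae^{i\psi})\circ f^{-1}$ with $a\in\D$ and $\psi\in H^1_0(\D)$. By Lemma \ref{lemW}, \eqref{confW} and \eqref{cardioid}, $W$ has no minimizer. By Proposition \ref{proplimit}, the vortex $a_1^\eps$ leaves every compact subset of $\Omega$. It tends to the cusp, because the proof of Proposition \ref{propconfine} uses \eqref{G} only near the limit points. Elsewhere it needs only $G\leq C\sqrt\delta$, which follows from Koebe's estimates.
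\end{rem}

\section{Convergence on an arbitrary simply connected domain}

We prove Theorem \ref{theoD}. The idea is to compute the current $j(u_\eps)$ in a weak norm, up to a power of $\eps$. This is accurate enough to glue the minimizer to its expected limit across a thin annulus of small energy, chosen by De Giorgi's slicing argument.

We write $u=u_\eps\circ f$. Among bounded maps with the same trace, $u$ minimizes $\tilde E(\cdot,\D)$, where
$$\tilde E(y,N)=\int_{N\cap\D}\left(\frac12|\nabla y|^2+\frac{|f'|^2}{4\eps^2}(1-|y|^2)^2\right).$$
Koebe's estimates \cite[Chapter 1]{Po} give
\begin{equation}\label{koebe}
1-|z|\leq C|f'(z)|,\qquad\delta(f(z))\leq C(1-|z|)|f'(z)|\leq C|f'(z)|^2 .
\end{equation}

\medskip
{\sc Step 1}: \textit{The current.}

By \eqref{koebe}, $\eps^{-1}\leq C\left(\eps^{-2}|f'|^2+(1-|z|)^{-2}\right)$. Hardy's inequality in $\D$, applied to $1-|u|^2$, then gives
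\begin{equation}\label{modulus}
\int_\D(1-|u|^2)^2\leq C\eps\lne .
\end{equation}
Let $v=ue^{-i\phi}$, extended by $(z/|z|)^d$ outside $\D$. By \eqref{modulus}, Theorem \ref{balls} applies to $v$ with the parameter $\sqrt\eps$ and with $r=\eps^{1/8}$. It provides points $c_l^\eps$ and integers $d_l$ with $\sum d_l=d$. Since $Jv=0$ outside $\D$, we may compose the test functions with the projection onto $\overline\D$, and thus assume $c_l^\eps\in\overline\D$. After extraction, the number of points and the $d_l$ are constant, and $c_l^\eps\to c_l$. We set
$$S=\{c_l\},\qquad U_\eps=e^{i\phi}\prod_lV_{c_l^\eps}^{d_l},\qquad U=e^{i\phi}\prod_lV_{c_l}^{d_l}.$$
These maps have the same trace as $u$, and $U_\eps\to U$ in $H^1_{loc}(\overline\D\setminus S)$. We claim that, for small $\eps$,
\begin{equation}\label{current}
\left|\int_\D\left(j(u)-j(U_\eps)\right)\cdot Y\right|\leq\eps^{1/9}\|Y\|_{C^1}\quad\text{for all }Y\in C^1(\overline\D,\R^2).
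\end{equation}

Write $Y=\nabla p+\nabla^\perp q$, with $p=0$ on $\Sp$ and $\|p\|_{C^1}+\|q\|_{C^1}\leq C\|Y\|_{C^1}$. The field $j(u)$ is divergence free by the Euler-Lagrange equation. The field $j(U_\eps)=\nabla\phi+\sum d_l\nabla^\perp\Phi_{c_l^\eps}$ is also divergence free. So $\nabla p$ does not contribute. Next,
$$j(u)=j(v)+|u|^2\nabla\phi,\qquad\int_\D j(v)\cdot\nabla^\perp q=d\int_{\Sp}q-2\int_\D q\,Jv .$$
Formula \eqref{green} extends to $|a|=1$ by continuity. The integral in \eqref{current} therefore equals
$$-2\left(\int_\D q\,Jv-\pi\sum d_l\,q(c_l^\eps)\right)-\int_\D(1-|u|^2)\nabla\phi\cdot\nabla^\perp q ,$$
and the claim follows from \eqref{ballsjac} and \eqref{modulus}.

\medskip
{\sc Step 2}: \textit{A thin annulus without vortices.}

Let $z_0\in\overline\D\setminus S$. Fix a small $s>0$ such that $\D_{3s}(z_0)$ does not meet $S$, and lies in $\D$ if $z_0\in\D$. On $\D_{2s}(z_0)$ let $\zeta=u\overline{U_\eps}$, extended by $1$ outside $\D$. It is an $H^1$ map with $\tilde E(\zeta,\D_{2s}(z_0))\leq C\lne$. Set $\ell=\lne^{-2}$. By the pigeonhole principle, there is an annulus
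$$T=\{\tau<|z-z_0|<\tau+7\ell\}\subset\D_{2s}(z_0)\setminus\D_s(z_0)\quad\text{with}\quad\tilde E(\zeta,T)\leq C\ell\lne\to0 .$$
Let $T_k$ be the set of points of $T$ at distance more than $k\ell$ from $\partial T$. We claim that $|\zeta|\geq\frac12$ on $T_2$ for small $\eps$.

Take a cutoff supported in $T$, equal to $1$ on $T_1$, with gradient at most $C/\ell$. Multiply it by $1-|u|$, compose with $f^{-1}$, and apply \eqref{H} in $\Omega$. With \eqref{modulus} we get
$$\int_{f(T_1\cap\D)}(1-|u_\eps|)^2\left(\frac1{\delta^2}+\frac1{\eps^2}\right)\leq C\tilde E(\zeta,T)+C\frac{\eps\lne}{\ell^2}\to0 .$$
Suppose that $|u_\eps(x)|<\frac12$ for some $x\in f(T_2\cap\D)$. By Lemma \ref{lemmax}, $|u_\eps|\leq\frac34$ on the disk of center $x$ and radius $c_0\min(\eps,\delta(x))$, for a universal $c_0\in(0,\frac12)$. By \eqref{koebe} we have $|(f^{-1})'|\leq C/\sqrt\delta$. The preimage of this disk thus has diameter at most $C\sqrt\eps<\ell$, and lies in $T_1$. The disk contributes a fixed positive amount to the integral above, a contradiction.

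\medskip
{\sc Step 3}: \textit{The phase is almost constant on $T_3$.}

On $T_2$ write $\zeta=|\zeta|e^{i(n\theta+\psi)}$, in polar coordinates around $z_0$, with $n$ an integer and $\psi\in H^1(T_2)$. Set $\Xi=n\nabla\theta+\nabla\psi$. This field vanishes outside $\D$ and equals $j(u)/|u|^2-j(U_\eps)$ in $\D$. By \eqref{modulus}, it differs from $j(u)-j(U_\eps)$ by $O(\sqrt\eps\,\lne)$ in $L^1(T_2\cap\D)$.

Let $\varrho$ be a standard mollifier supported in $\D_\ell(0)$. By \eqref{current},
$$|\Xi*\varrho|\leq C\eps^{1/9}\ell^{-3}=o(\ell)\quad\text{on }T_3 .$$
The circulation of $\Xi*\varrho$ around $T_3$ is $2\pi n$, so $n=0$. Hence $\psi*\varrho$ is within $o(\ell)$ of a constant $\beta$ on $T_3$. Moreover
$$\|\psi-\psi*\varrho\|_{L^2(T_3)}\leq\ell\|\nabla\psi\|_{L^2(T_2)}=o(\ell).$$
If $z_0\in\Sp$, we normalize $\psi$ to vanish on the connected set $T_2\setminus\overline\D$. Then $\psi*\varrho$ vanishes somewhere in $T_3$, and we can take $\beta=0$. In all cases, using \eqref{modulus} once more, $\lambda=\ln|\zeta|+i(\psi-\beta)$ satisfies
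$$\|\lambda\|_{L^2(T_3)}=o(\ell),\qquad\|\nabla\lambda\|_{L^2(T_3)}=o(1).$$

\medskip
{\sc Step 4}: \textit{Convergence away from $S$.}

Let $B'=\D_{\tau+4\ell}(z_0)$. Let $\chi$ be a radial function which vanishes on $\D_{\tau+3\ell}(z_0)$ and increases to $1$ across $T_3$, with $|\nabla\chi|\leq C/\ell$. The map $e^{i\beta}U_\eps e^{\chi\lambda}$ agrees with $u$ on $\partial(B'\cap\D)$. Its modulus is $|u|^\chi\in[|u|,1]$, and $\|\nabla(\chi\lambda)\|_2\to0$. By minimality,
\begin{equation}\label{local}
\tilde E(u,B')\leq\frac12\int_{B'\cap\D}|\nabla U|^2+o(1).
\end{equation}

Since $z_0$ is arbitrary, $u$ is bounded in $H^1_{loc}(\overline\D\setminus S)$. Any weak limit is $\Sp$-valued, has the trace of $U$, and has current $j(U)$ by \eqref{current}. So it equals $U$. Then \eqref{local} shows that $u\to U$ strongly in $H^1(\D_s(z_0)\cap\D)$. Theorem \ref{interior}, applied in $\Omega$, gives smooth convergence at interior points.

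For the uniform convergence near $z_0\in\Sp$, let $\chi'$ be a cutoff supported in $\D_s(z_0)$ and equal to $1$ on $\D_{s/2}(z_0)$. Then $(\chi'(u-U))\circ f^{-1}\to0$ in $H^1_0(\Omega)$. Let $z_\eps\in\D_{s/4}(z_0)\cap\D$ with $|z_\eps|\to1$, and set $x_\eps=f(z_\eps)$. The preimage of $\D_{\delta(x_\eps)/2}(x_\eps)$ has bounded hyperbolic diameter, so it eventually lies in $\D_{s/2}(z_0)$. By \eqref{H} and Lemma \ref{lemunif}, $(u-U)(z_\eps)\to0$.

\medskip
{\sc Step 5}: \textit{The degrees are nonnegative.}

For $p\in S$ let $n_p=\sum_{c_l=p}d_l$, so that $U=e^{i\phi}\prod_pV_p^{n_p}$ and $\sum n_p=d$. Fix a small $s>0$. By Step 4, on $\D\cap\D_{2s}(p)\setminus\D_s(p)$ the principal logarithm $\lambda=\log(u\bar U)$ tends to $0$ in $H^1\cap L^\infty$, and it vanishes on $\Sp$. Let $0\leq\chi\leq1$ be a cutoff equal to $0$ on $\D_s(p)$ and to $1$ outside $\D_{2s}(p)$.

If $n_p=0$, the competitor $Ue^{\chi\lambda}$ gives \eqref{local} with $B'=\D_{2s}(p)$. The conclusions of Step 4 then hold near $p$ as well.

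In general, consider the map equal to $V_p^{n_p}\bar Uu$ on $\D\cap\D_s(p)$, and to $V_p^{n_p}e^{(1-\chi)\lambda}$ on the rest of $\D$. Since $V_p^{n_p}\bar U$ is an $\Sp$-valued $H^1$ map near $p$, this map belongs to $H^1(\D)$. Its trace is $z^{n_p}$, and its energy is at most $\tilde E(u,\D_s(p))+C\sqrt{\lne}$. Theorem \ref{theoC}, applied to this trace or to its conjugate, gives
$$\tilde E(u,\D_s(p))\geq\pi|n_p|\,\lne-C\sqrt{\lne}.$$
Summing over $p$, we get $\sum|n_p|\leq d=\sum n_p$. Hence $n_p\geq0$ for all $p$, and Theorem \ref{theoD} follows by listing each $p$ with multiplicity $n_p$. \qed

\appendix

\section{Geometric criteria for condition (G)}\label{appgeo}

\begin{lem}
A bounded finitely connected domain which satisfies \eqref{density} satisfies \eqref{G}. The domain $\mathcal C_\beta$ of \eqref{cusp} satisfies \eqref{G} if and only if $\beta\leq\frac12$.
\end{lem}

\begin{proof}
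Fix a small $r_0$ such that every circle of radius at most $r_0$ centered on $\partial\Omega$ meets $\C\setminus\Omega$, and $r_0<\delta(x_0)/2$. Let $x\in\Omega$ be close to the boundary, and let $p\in\partial\Omega$ be a nearest point. Let $\theta(r)$ be the angular measure of $\Omega\cap\partial\D_r(p)$. The Carleman-Tsuji estimate of harmonic measure \cite[Theorem III.67]{Ts} and the maximum principle give
$$G(x)\leq C\exp\left(-\pi\int_{2\delta(x)}^{r_0/2}\frac{dr}{r\theta(r)}\right).$$
We have $\frac\pi\theta\geq\frac12+\frac{2\pi-\theta}{4\pi}$. The area $\mu(r)=|\D_r(p)\setminus\Omega|$ satisfies $\mu'=r(2\pi-\theta)$. Integrating by parts and using \eqref{density},
$$\int_{2\delta(x)}^{r_0/2}\frac{2\pi-\theta(r)}r\,dr\geq2\int_{2\delta(x)}^{r_0/2}\frac{\mu(r)}{r^3}\,dr-\pi\geq4c\sqrt{|\ln\delta(x)|}-C .$$
This proves \eqref{G}.

At distance $r$ from the origin, the cusp removed from $\mathcal C_\beta$ has width comparable to $r|\ln r|^{-\beta}$. So \eqref{density} holds for $\beta\leq\frac12$.

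For $\beta>\frac12$, choose $\nu\in(0,\frac12)$ with $\nu>1-\beta$. For small $x=re^{i\theta}$ with $|\theta|<\pi$, set $\Psi(x)=\frac12\log x-(\log\frac1x)^\nu$. Then
$$\im\Psi=\theta\left(\tfrac12+(\nu+o(1))|\ln r|^{\nu-1}\right)\quad\text{as }r\to0.$$
So the set $\{0<r\leq r_0,\ |\im\Psi|\leq\frac\pi2\}$ lies in $\mathcal C_\beta$ if $r_0$ is small. On this set the harmonic function $\re e^\Psi$ vanishes on the lateral boundary and at $0$. By the maximum principle it is at most $CG$. On the positive axis this gives $\sqrt r\,e^{-|\ln r|^\nu}\leq CG(r)$. Since $\delta(r)\leq r$ and $\nu<\frac12$, condition \eqref{G} fails.
\end{proof}

\section{Note on the boundary data}\label{appdata}

\begin{lem}
Assume \eqref{H}. If $g\in H^1(\Omega,\C)$ and $1-|g|\in H^1_0(\Omega)$, then $g+H^1_0(\Omega,\C)$ contains a datum.
\end{lem}

\begin{proof}
Let $g_0$ be the harmonic element of $g+H^1_0$. Then $|\nabla g_0|\leq C/\delta$ and $1-|g_0|\in H^1_0$. If $|g_0(x)|<\frac12$, a disk of center $x$ and radius comparable to $\delta(x)$ contributes a fixed amount to the convergent integral $\int(1-|g_0|)^2/\delta^2$. Hence $|g_0|\geq\frac12$ outside a compact set, and $g_1=g_0/\max(|g_0|,\frac12)$ is a datum. Finally $|g_1-g_0|\leq\big|1-|g_0|\big|$, so $g_1-g_0\in H^1_0$.
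\end{proof}

Let $\Omega$ be bounded and simply connected. Composition with a uniformization preserves $H^1\cap L^\infty$ and $H^1_0$, as observed in \cite[Appendix B]{LP}. By the lemma, applied in $\D$, the data on $\Omega$ modulo $H^1_0$ correspond exactly to the elements of $H^{\frac12}(\Sp,\Sp)$. These are the maps $z^de^{i\phi}$ with $\phi\in H^{\frac12}(\Sp,\R)$, see \cite{BN}.

\section{A Wente type estimate with a logarithmic weight}\label{appwente}

Inequalities between the Dirichlet energy and a weighted Jacobian are studied in \cite{BKV} under the name of Hadamard inequalities in the mean. The one below combines two classical devices, Bogomolny's completion of the square and Jacobi's substitution $\varphi\mapsto\varphi/h$.

\begin{lem}\label{lemwente}
Let $O\subset\C$ be open, and let $h>0$ be harmonic in $O$ with $\ln h$ bounded. Then
$$\left|\int_O\ln h\;J\varphi\right|\leq\frac14\int_O|\nabla\varphi|^2\quad\text{for all }\varphi\in H^1_0(O,\C).$$
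\end{lem}

\begin{proof}
By density we may assume $\varphi\in C^\infty_c(O)$. Set $\lambda=\ln h$ and $D=\partial_1+i\partial_2$. We have $|D\varphi|^2=|\nabla\varphi|^2-2J\varphi$ and
$$2\re\left(\bar\varphi\,D\varphi\,\overline{D\lambda}\right)=\nabla|\varphi|^2\cdot\nabla\lambda-2\nabla\lambda\wedge j(\varphi).$$
We expand the square, integrate by parts and use $\int J\varphi=0$:
$$0\leq\int_O|D\varphi-\varphi D\lambda|^2=\int_O|\nabla\varphi|^2+\int_O|\varphi|^2\left(\Delta\lambda+|\nabla\lambda|^2\right)-4\int_O\lambda\,J\varphi .$$
The middle term vanishes, since $\Delta\lambda+|\nabla\lambda|^2=\Delta h/h=0$. Replacing $\varphi$ by $\bar\varphi$ gives the other sign.
\end{proof}

\end{document}
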